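\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mc}{\mathbb C}
\newcommand{\db}{\bar\partial}

\title{Toroidal and planar graphs: straight-line representations\\
with an almost polynomial number of slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that every toroidal graph of maximum degree $\Delta$ has a
  straight-line flat torus representation with
  $\Delta^{\mathcal O(\log\log\Delta)}$ distinct slopes, taken from a
  set that depends only on $\Delta$. The same bound follows for planar
  graphs, and improves the bound $2^{\mathcal O(\Delta)}$ of Keszegh,
  Pach and P\'alv\"olgyi on the planar slope number. The proof deforms
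  a periodic disk pattern, one scale at a time, until every edge vector
  has a short description. The distortion created at each scale is
  absorbed by the interiors of the disks, so it does not accumulate.
\end{abstract}

\section{Introduction}

We use the terminology of Gon\c{c}alves and L\'ev\^eque~\cite{GL14}. A
graph $G$ embedded on the torus lifts to an infinite plane graph
$G^\infty$, its \emph{universal cover}. We call $G$ a \emph{toroidal
graph} when $G^\infty$ is simple, and a \emph{toroidal triangulation}
when moreover all the faces are triangles. Degrees are counted in
$G^\infty$. A \emph{straight-line flat torus representation} of $G$ is
given by a crossing-free drawing of $G^\infty$ with straight edges in
which the deck transformations act as a lattice of translations. In such
a drawing every edge of $G$ has a well defined \emph{slope}.

Gon\c{c}alves and L\'ev\^eque~\cite{GL14} used Schnyder woods to obtain
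these representations in a grid whose size is polynomial in the number
$n$ of vertices. Castelli Aleardi, Devillers and Fusy~\cite{CDF18}
obtained smaller grids from canonical orderings. These results bound the
complexity of an edge in terms of $n$. Here we look for a bound that
depends only on the maximum degree $\Delta$, and we measure complexity
by the number of slopes.

This question is already difficult in the plane. The \emph{planar slope
number} of a planar graph is the least number of slopes in a
crossing-free straight-line drawing of it. Dujmovi\'c, Eppstein,
Suderman and Wood~\cite{DESW07} asked whether it is bounded by a
function of $\Delta$. Keszegh, Pach and P\'alv\"olgyi~\cite{KPP13}
proved the bound $2^{\mathcal O(\Delta)}$. To our knowledge this is
still the best general bound, and the known lower bounds are linear in
$\Delta$. Polynomial bounds have been obtained for classes of small
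treewidth, such as outerplanar graphs~\cite{KMW14}, planar partial
3-trees~\cite{JJK13}, Halin graphs and nested pseudotrees~\cite{CDD24}.
We prove a bound that is almost polynomial and needs no assumption on
the graph.

\begin{theorem}
\label{th:torus}
For every $\Delta\geq 16$ there is a set $\Sigma_\Delta$ of
$\Delta^{\mathcal O(\log\log\Delta)}$ slopes such that every toroidal
graph of maximum degree at most $\Delta$ has a straight-line flat torus
representation with all its slopes in $\Sigma_\Delta$.
\end{theorem}

A simple plane graph can be placed in a disk of the torus. Keeping one
lift of this disk, we obtain the following.

\begin{theorem}
\label{th:plane}
Every simple plane graph of maximum degree at most $\Delta$ has a
straight-line drawing that preserves its embedding and has all its
slopes in $\Sigma_\Delta$. In particular, the planar slope number of a
planar graph of maximum degree $\Delta$ is
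$\Delta^{\mathcal O(\log\log\Delta)}$.
\end{theorem}

We do not reach a polynomial bound, and whether one holds remains open.

Our starting point is the method of~\cite{KPP13}, which builds on work
of Malitz and Papakostas~\cite{MP94}. One represents a triangulation by
a circle packing and moves each center to a dyadic grid whose mesh is
adapted to its radius. The exponential bound comes from the fact that a
disk can have exponentially smaller neighbors. The vector of such an
edge has a number of binary digits that is linear in $\Delta$, and these
digits are arbitrary.

To control the digits we move whole clusters of small disks. A cluster
is translated so that one chosen vertex falls on a grid much coarser
than its own radius. Then an edge vector has only
$\mathcal O(\log\Delta)$ short blocks of nonzero digits. Clusters are
also slowly dilated, so that the positions of these blocks can be
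described with few bits. The main difficulty is that each of these moves
distorts the surroundings of the cluster, and that the number of nested
scales is not bounded in terms of $\Delta$. We handle this by adding to
each move a correction that pushes the distortion into a large disk
nearby, where it meets no vertex.

In Section~\ref{sec:pattern}, we reduce the problem to triangulations
and study a pattern of overlapping disks. In Section~\ref{sec:forest},
we define the clusters. In Section~\ref{sec:scales}, we choose the
dilations. In Section~\ref{sec:deform}, we build the deformation and
bound its distortion. In Section~\ref{sec:straight}, we show that it
gives a straight-line representation and we count the slopes.
Logarithms are in base $2$, and $C$ denotes an absolute constant whose
value may change from line to line.

\section{Triangulations and disk patterns}
\label{sec:pattern}

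\begin{lemma}
\label{lem:triangulate}
A toroidal graph of maximum degree $\Delta$ is an embedded subgraph of a
toroidal triangulation of maximum degree at most $5\Delta+C$.
\end{lemma}

\begin{proof}
  Consider a thin closed neighborhood of the graph. On the boundary
  circle around an isolated vertex, put three new vertices and join them
  to it. Every other boundary circle follows a facial walk. For each
  angle of this walk, put three consecutive new vertices on the circle
  and join them to the vertex of the angle. Join the last of the three
  also to the vertex of the next angle. With the arcs of the circles as
  edges, this triangulates the neighborhood and adds four edges in each
  angle. The universal cover remains simple.

  Each component of the rest of the torus is a compact surface bounded
  by disjoint cycles of new vertices, of length at least three. Along
  each of them insert triangulated annuli of bounded degree, each one
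  decreasing the length by one, until the length is three. Cut what
  remains into disks, annuli and pairs of pants along disjoint cycles of
  length three. For each of these three kinds of pieces use a fixed
  simple triangulation in which distinct boundary cycles are at distance
  at least three. All the new vertices have bounded degree.
\end{proof}

From now on $G$ is a toroidal triangulation of maximum degree at most
$\Delta$, with $\Delta\geq16$. The word \emph{vertex} means a vertex of
$G^\infty$. In a packing of tangent disks, a face can have two very
small angles. We avoid this by using disks that cross at an angle of
$\pi/4$.

\begin{theorem}[Thurston \cite{Thu}, see also \cite{CL03}]
\label{th:thurston}
There are radii $r_v>0$, equal on the copies of a vertex of $G$, such
that the edge lengths
$$\ell_{uv}=\big(r_u^2+r_v^2+\sqrt2\,r_ur_v\big)^{1/2}$$
make every face a Euclidean triangle, with total angle $2\pi$ around
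every vertex.
\end{theorem}

This is the case of Thurston's theorem where all the intersection angles
are $\pi/4$. Its conditions on cycles of length three and four are then
void, as $3\pi/4<\pi$ and $4\pi/4<2\pi$. If $G$ is not simple, one
applies the theorem to a finite regular cover of $G$ that is simple. The
radii are unique up to scaling, so they are invariant under the deck
transformations.

We thus have a straight-line representation of $G^\infty$ in the plane
$\mc$, periodic under a lattice $\Lambda$. We identify the vertices with
their positions, and we scale so that the largest radius is $1$. Let
$D_v$ be the open disk of center $v$ and radius $r_v$.

\begin{lemma}
\label{lem:pattern}
The pattern satisfies the following:
\begin{itemize}
\item[(P1)] The only vertex in $D_v$ is $v$, and every point is in at
  most three disks. Distinct vertices satisfy
  $|u-v|^2\geq r_u^2+r_v^2+\sqrt2\,r_ur_v$.
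\item[(P2)] If $uv$ is an edge, then
  $\max(r_u,r_v)\leq|u-v|\leq r_u+r_v$. In particular $v$ is at distance
  at most $r_v$ from $D_u$.
\item[(P3)] In a face $uvw$ with $r_u\geq r_v\geq r_w$, the angles at
  $u$ and $v$ are acute, and the angle at $v$ is greater than $1/6$.
\end{itemize}
\end{lemma}

\begin{proof}
  Property (P2) is immediate. Let $uvw$ be a face and $z=(1-t)v+tw$ with
  $0\leq t\leq1$. From
  $|z-u|^2=(1-t)\ell_{uv}^2+t\ell_{uw}^2-t(1-t)\ell_{vw}^2$ we get
  $$|z-u|^2-r_u^2=\sqrt2\,r_u\big((1-t)r_v+tr_w\big)
  +(1-t)^2r_v^2+t^2r_w^2-\sqrt2\,t(1-t)r_vr_w>0.$$
  So $D_u$ lies in the interior of the union of the faces around $u$.
  Hence disks of non adjacent vertices are disjoint, and (P1) follows.

  In (P3) the side $uv$ is a longest one, so the angles at its ends are
  acute. The area $A$ of the face satisfies
  $$4A^2=\tfrac12\big(r_u^2r_v^2+r_v^2r_w^2+r_u^2r_w^2\big)
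  +(1+\sqrt2)\,r_ur_vr_w(r_u+r_v+r_w).$$
  Thus $2A\geq r_ur_v/\sqrt2$. As $\ell_{uv}\leq2r_u$ and
  $\ell_{vw}\leq2r_v$, the sine of the angle at $v$ is at least
  $1/(4\sqrt2)>1/6$.
\end{proof}

By (P1), every nonzero vector of $\Lambda$ has length at least $1$. The
next lemma is an explicit version, for our pattern, of the ring lemma of
Rodin and Sullivan~\cite{RS87} (see~\cite{He99} for overlapping disks).

\begin{lemma}
\label{lem:ring}
If $uw$ is an edge, then $r_u<(40\Delta)^\Delta r_w$.
\end{lemma}

\begin{proof}
  Suppose the contrary. The vertex $u$ and its neighbors have at most
  $\Delta+1$ distinct radii. So there is $s\geq r_w$, with
  $r_u\geq40\Delta s$, such that each neighbor of $u$ is either
  \emph{small}, of radius at most $s$, or \emph{large}, of radius at
  least $40\Delta s$. The angle at $u$ between two consecutive small
  neighbors is acute and has sine at most $2s/r_u$, so it is at most
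  $\pi/(40\Delta)$. By (P3), the angle between a small and a large
  neighbor is acute. The angles sum to $2\pi$, so there are at least two
  large neighbors.

  Let $v$ and $v'$ be the first large neighbors met when turning around
  $u$ from $w$ in the two directions. They are distinct. By (P2), $w$ is
  at distance at most $s'=2\Delta s$ from each of $D_u,D_v,D_{v'}$, and
  these disks have radius at least $20s'$. For $x\in\{u,v,v'\}$ let
  $d_x=|x-w|$. We have $r_x\leq d_x\leq r_x+s'$, so
  $d_x^2-r_x^2\leq2s'd_x$. By (P1), for two of these vertices $x\neq y$,
  the cosine of the angle $xwy$ is
  $$\frac{d_x^2+d_y^2-|x-y|^2}{2d_xd_y}
  \leq\frac{s'}{d_x}+\frac{s'}{d_y}-\frac{r_xr_y}{\sqrt2\,d_xd_y}
  \leq\frac1{10}-\frac{(20/21)^2}{\sqrt2}<-\frac12.$$
  Three directions cannot pairwise form angles greater than $2\pi/3$, a
  contradiction.
\end{proof}

\section{A forest on the vertices}
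\label{sec:forest}

The \emph{scale} of \emph{level} $k$ is $s_k=2^{-k}$. For a vertex $v$,
let $j(v)$ be the least integer with $100s_{j(v)}\leq r_v$. Let $K$ be
the maximum of the $j(v)$; we use the levels $0,\dots,K$. By
Lemma~\ref{lem:ring}, every edge $uw$ satisfies
\begin{equation}
\label{eq:N}
|j(u)-j(w)|\leq N,\qquad\text{where }N=1+\lceil\Delta\log(40\Delta)\rceil.
\end{equation}
Let $R(v)$ be the largest radius among $v$ and its neighbors. We say
that $v$ is \emph{allowed} at level $k$ if $100s_k\leq R(v)$. Note that
$u$ and all its neighbors are allowed at level $j(u)$.

We define periodic sets of vertices $A_K\supseteq A_{K-1}\supseteq\dots
\supseteq A_0$, a rooted forest, and a weight $n(v)$ for each vertex.
The rule is a variant of union by size, or of the heavy paths of Sleator
and Tarjan~\cite{ST83}. At the start $A_K$ contains every vertex and all
the weights are $1$. To build $A_k$, call \emph{candidates} the vertices
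of $A_{k+1}$ that are allowed at level $k$. As long as a candidate
remains, do the following.
\begin{itemize}
\item Choose a candidate $x$ for which $(R(x),n(x))$ is
  lexicographically largest, and put $x$ in $A_k$.
\item Every other candidate $y$ with $|x-y|<50s_k$ becomes a
  \emph{child} of $x$. If $R(y)=R(x)$, add $n(y)$ to $n(x)$.
\item The vertex $x$ and these children cease to be candidates.
\end{itemize}
Each step is applied to all the translates of $x$ at once. This creates
no conflict, since they are at distance at least $1\geq100s_k$ from each
other. From now on $n(v)$ is the final weight, and $k(v)$ is the least
$k$ with $v\in A_k$. We have the following properties:
\begin{itemize}
\item[(A1)] The vertices of $A_k$ are allowed at level $k$ and are at
  distance at least $50s_k$ from each other.
\item[(A2)] Every vertex $v$ is in $A_{j(v)}$.
\item[(A3)] If $y$ is a child of $x$, then $k(y)>k(x)$ and
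  $R(y)\leq R(x)$. If $R(y)=R(x)$, then $n(x)\geq2n(y)$.
\item[(A4)] The weight $n(x)$ is the number of descendants $w$ of $x$,
  including $x$, with $R(w)=R(x)$.
\end{itemize}
For (A2), and for (A1) at level $K$, observe that at any level
$k\geq j(v)$ the vertex $v$ is allowed and, by (P1), no other vertex is
within $50s_k$ of it. The rest is clear from the construction.

If $w$ is allowed at level $k$, then so are its ancestors. Hence $w$ has
a first ancestor $\pi_k(w)$ in $A_k$, possibly $w$ itself. For $k<K$ it
is either $\pi_{k+1}(w)$ or its parent, so
\begin{equation}
\label{eq:rep}
|\pi_k(w)-\pi_{k+1}(w)|<50s_k\qquad\text{and}\qquad|w-\pi_k(w)|<100s_k.
\end{equation}
Let $L=48\big(1+\lceil\log(48(\Delta+1))\rceil\big)$, so that
$L=\mathcal O(\log\Delta)$.

\begin{lemma}
\label{lem:depth}
Every weight is at most $48(\Delta+1)$. If $w$ is allowed at level $k$,
then $R$ takes at most $48$ values on the path of the forest from $w$ to
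$\pi_k(w)$, and this path has at most $L$ vertices.
\end{lemma}

\begin{proof}
  Let $z$ be a point and $t>0$. A disk of radius at least $t$, at
  distance at most $2t$ from $z$, contains a disk of radius $t$ that
  lies within distance $4t$ of $z$. Comparing areas and using (P1), we
  see that the pattern has at most $3\cdot16=48$ such disks.

  Let $w$ be a descendant of $x$ with $R(w)=R(x)$. Then
  $x=\pi_{k(x)}(w)$, so $|w-x|\leq R(x)$ by (\ref{eq:rep}) and (A1). The
  vertex $w$ is equal or adjacent to a vertex $u$ of radius $R(x)$, and
  by (P2) the disk $D_u$ is at distance at most $2R(x)$ from $x$. There
  are at most $48$ choices for $u$, so $n(x)\leq48(\Delta+1)$.

  Now let $w$ be allowed at level $k$, and let $x$ be on the path from
  $w$ to $\pi_k(w)$. Then $|x-w|\leq R(w)$ by (\ref{eq:rep}). Also
  $r_x\leq R(w)$: this is clear if $x=w$, and follows from (P1)
  otherwise. So $R(x)\geq R(w)$ is the radius of a disk at distance at
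  most $2R(w)$ from $w$, which leaves at most $48$ values. By (A3), the
  vertices of the path with a given value of $R$ are consecutive, and
  their weights at least double at each step. So there are at most
  $L/48$ of them.
\end{proof}

\section{Rounding the scales}
\label{sec:scales}

We first fix the parameters. Let $M$ be a large absolute constant, and
let $c>0$ be a constant that is small in terms of $M$. The constants
denoted by $C$ depend on neither of them. We set
$$\tau=c/L,\qquad\eta=M\tau,$$
and we let $\theta$ be the largest power of two that is at most
$\tau/M$. (Powers of two may have negative exponents.) In
Section~\ref{sec:deform}, $\theta$ is the size of the moves, $\tau$ is
the size of the corrections, and $\eta$ is the distortion that we
tolerate.

Let $\gamma=\theta/(2L)$, and let $\Gamma$ be the set of integer powers
of $1+\gamma$ in the interval $[1/4,4N]$. Let $S_d$ be the set of sums
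of at most $d$ elements of $\Gamma\cup-\Gamma$. These sets depend only
on $\Delta$, and
\begin{equation}
\label{eq:sizes}
1/\theta=\mathcal O(L),\qquad|\Gamma|=\mathcal O(L^3),\qquad
|S_d|\leq(2|\Gamma|+1)^d.
\end{equation}
The next lemma slightly changes the spacing of the levels, so that the
level of a child of large weight has a short description. The proof uses
the bisection rule of weight-balanced search trees~\cite{Meh75}.

\begin{lemma}
\label{lem:scales}
For every vertex $x$ there is a continuous piecewise linear function
$h_x$ on $[k(x),\infty)$, with $h_x(k(x))=0$ and derivative in
$[1-\theta,1+\theta]$, such that every child $y$ of $x$ with $R(y)=R(x)$
satisfies
$$h_x(k(y))\in S_d\qquad\text{for }d=1+\lfloor\log(n(x)/n(y))\rfloor.$$
\end{lemma}

\begin{proof}
  For each such child $y$, put a mass $n(y)$ at the integer $k(y)$. The
  total mass is less than $n(x)$. Let $u$ be equal or adjacent to $y$,
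  with $r_u=R(y)=R(x)$. Then $k(x)\geq j(u)$ by (A1) and $k(y)\leq j(y)$
  by (A2). By (\ref{eq:N}), all the masses lie in $(k(x),k(x)+N]$.

  Start with $h(t)=t-k(x)$ and the single open interval $(k(x),\infty)$,
  and proceed in rounds. In a round, each interval of positive mass is
  split at a point $p$ carrying mass, chosen so that each of the two new
  open intervals has at most half of the mass. Let $q$ be an end of the
  interval that is nearest to $p$. Change $h(p)$ by at most
  $\gamma|h(p)-h(q)|$ so that $|h(p)-h(q)|$ becomes a power of
  $1+\gamma$. Keep the values at the ends, make $h$ linear on the two
  new intervals, and keep the derivative on an unbounded one. By the
  choice of $q$, the derivative is multiplied by factors in
  $[1-\gamma,1+\gamma]$.

  An interval split in round $i$ has mass at most $n(x)/2^{i-1}$. So
  $k(y)$ is chosen in a round $i\leq d$, and there are at most $L$
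  rounds by Lemma~\ref{lem:depth}. The derivative therefore stays in
  $[1-\theta,1+\theta]$. As $1\leq|p-q|\leq N$, the powers of $1+\gamma$
  that we use are in $\Gamma$. By induction, a point $p$ chosen in round
  $i$ satisfies $h(p)\in S_i$.
\end{proof}

We use the same function $h_x$ for all the translates of $x$.

\section{Deformation of the pattern}
\label{sec:deform}

For a map $F:\mc\to\mc$, we denote by $\partial F$ and $\db F$ its
derivatives with respect to $z$ and $\bar z$. Its differential $DF$ maps
$\xi$ to $\partial F\cdot\xi+\db F\cdot\bar\xi$ and has norm
$|DF|=|\partial F|+|\db F|$. It is close to a direct similarity when
$|\db F|$ is small compared with $|\partial F|$. We write $|D^2F|$ for
the largest norm of a derivative of $DF$ in a unit direction.

\subsection{The correction}

The correction is a map supported in an annulus whose $\db$-derivative
has a fixed sign, except in one sector. This sector will be placed
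inside a disk of the pattern.

\begin{lemma}
\label{lem:correction}
There is a $C^2$ map $\Psi:\mc\to\mc$, equal to zero outside the annulus
$1<|\zeta|<3$, that satisfies the following at the points with
$|\arg\zeta|\geq\pi/3$. The number $\psi=-\db\Psi$ is real and
nonnegative, $|\partial\Psi|\leq C\psi$, and $\psi\geq1/C$ when
$3/2\leq|\zeta|\leq2$.
\end{lemma}

\begin{proof}
  Write $\zeta=\exp(p+iq)$ with $0\leq q<2\pi$. Let $\chi(q)$ be smooth,
  equal to $1$ near $[\pi/3,5\pi/3]$ and to $0$ near $0$ and $2\pi$. Let
  $\Phi=\chi(q)\sin^4(\pi p)\exp(4\pi q)$ for $0\leq p\leq1$, and
  $\Phi=0$ elsewhere. This function is $C^3$. Let $\Psi=-\partial\Phi$.
  For $0\leq p\leq1$ and $\pi/3\leq q\leq5\pi/3$, we have
  $$\psi=\frac{\Phi_{pp}+\Phi_{qq}}{4|\zeta|^2}
  =\frac{3\pi^2}{|\zeta|^2}\,\sin^2(\pi p)\exp(4\pi q).$$
  In this range all the first and second derivatives of $\Phi$ are at
  most $C\sin^2(\pi p)$ in absolute value. The lemma follows.
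\end{proof}

We also fix a smooth function $\beta:\mc\to[0,1]$ equal to $1$ for
$|\zeta|\leq3/2$ and to $0$ for $|\zeta|\geq2$.

For a level $k$ and a vertex $x\in A_k$, we define a local coordinate
$\zeta=(z-x)/(\rho\omega)$ as follows. If $r_x\geq3s_k$, let $\rho=s_k$
and $\omega=1$. Otherwise, by (A1), $x$ has a neighbor $u$ with
$r_u\geq100s_k$, and we let $\rho=8s_k$ and $\omega=(u-x)/|u-x|$. These
choices are made periodically. The \emph{zone} of $x$ at level $k$ is
the set where $|\zeta|<3$. It has radius at most $24s_k$, so by (A1) the
zones of a given level are disjoint.

\begin{lemma}
\label{lem:sector}
No vertex satisfies both $1<|\zeta|<3$ and $|\arg\zeta|<\pi/3$.
\end{lemma}

\begin{proof}
  If $r_x\geq3s_k$, then the zone is contained in $D_x$ and we use (P1).
  Otherwise let $z$ be a point of this sector, $t=|z-x|$ and $d=|u-x|$.
  We have $8s_k<t<24s_k$ and $100s_k\leq r_u\leq d\leq r_u+3s_k$. Thus
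  $$|z-u|^2-r_u^2\leq d^2-r_u^2+t^2-dt\leq6s_kd+t^2-dt\leq t^2-dt/4<0.$$
  So $z\in D_u$. As $t<d$ we have $z\neq u$, and $z$ is not a vertex by
  (P1).
\end{proof}

\subsection{The maps $F_k$}

We define $C^2$ maps $F_0,\dots,F_K$ from $\mc$ to $\mc$, and we write
$$a_k=\partial F_k,\qquad b_k=\db F_k,\qquad g_k=|a_k|\,s_k.$$
So $g_k(z)$ is roughly the length of the image of a segment of length
$s_k$ near $z$. We identify $\mz^2$ with the Gaussian integers.

The lattice $\Lambda$ has a basis of two vectors of length at least $1$
forming an angle between $\pi/3$ and $2\pi/3$. Let $F_0$ be the real
linear map that sends each of them to a nearest point of $\theta\mz^2$.
It differs from the identity by at most $C\theta$ in norm.

Let $k\geq1$. Outside the zones of level $k$, we set $F_k=F_{k-1}$. In
the zone of $x\in A_k$, we set $F_k=F_{k-1}+V$, where
\begin{equation}
\label{eq:V}
V(z)=\beta(\zeta)\Big(t+(\lambda-1)\big(F_{k-1}(z)-F_{k-1}(x)\big)\Big)
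+\tau\alpha\sigma\rho\,\bar\omega\,\Psi(\zeta).
\end{equation}
Here $\alpha=|a_{k-1}(x)|$, and $\sigma=b_{k-1}(x)/|b_{k-1}(x)|$, with
$\sigma=1$ if $b_{k-1}(x)=0$. The translation $t$ and the ratio
$\lambda$ are chosen as follows.
\begin{itemize}
\item If $k=k(x)$, let $m(x)$ be the largest power of two that is at
  most $\theta\alpha s_k$. Take $\lambda=1$, and take $t$ such that
  $|t|\leq m(x)$ and $F_{k-1}(x)+t\in m(x)\mz^2$.
\item If $k>k(x)$, take $t=0$ and $\lambda=2^{1-h_x(k)+h_x(k-1)}$.
\end{itemize}
In both cases $|t|\leq\theta\alpha s_k$ and $|\lambda-1|\leq\theta$.
Since $\beta=1$ and $\Psi=0$ for $|\zeta|\leq1$, we have
\begin{equation}
\label{eq:inner}
F_k(x)=F_{k-1}(x)+t,\qquad
DF_k(z)=\lambda\,DF_{k-1}(z)\ \text{ when }|\zeta|\leq1.
\end{equation}

The following lemma is the key step. The point is that the bound in (F2)
does not depend on the number of levels.

\begin{lemma}
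\label{lem:main}
There is an absolute constant $C_0$ such that, for every level $k$:
\begin{itemize}
\item[(F1)] At every point, $a_k\neq0$ and
  $|D^2F_k|\leq4C_0\tau|a_k|/s_k$.
\item[(F2)] At every vertex, $|b_k|\leq\eta|a_k|$.
\item[(F3)] If $k\geq1$, then at every point
  $|F_k-F_{k-1}|\leq C_0\tau|a_{k-1}|s_k$ and
  $|DF_k-DF_{k-1}|\leq C_0\tau|a_{k-1}|$.
\end{itemize}
\end{lemma}

\begin{proof}
  Property (F1) bounds the gradient of $\ln|a_k|$ by $4C_0\tau/s_k$.
  Integrating along a segment, and using that $\tau$ is small, we see
  that (F1) implies, for $|z-z'|\leq1000s_k$,
  \begin{equation}
  \label{eq:slow}
  \tfrac12\leq\frac{|a_k(z)|}{|a_k(z')|}\leq2,\qquad
  |DF_k(z)-DF_k(z')|\leq8000\,C_0\tau|a_k(z')|.
  \end{equation}
  The lemma holds for $k=0$. Let $k\geq1$ and assume that it holds for
  $k-1$. It is enough to consider the zone of a vertex $x\in A_k$.

  We use (\ref{eq:slow}) at level $k-1$, and (F2) at $x$. They show that
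  in this zone $|a_{k-1}|\geq\alpha/2$, $|DF_{k-1}|\leq2\alpha$ and
  $|D^2F_{k-1}|\leq\alpha/s_k$. As $\theta\leq\tau$, formula
  (\ref{eq:V}) then gives
  $$|D^iV|\leq C_0\tau|a_{k-1}|\,s_k^{1-i}\qquad(i=0,1,2)$$
  with a constant that depends only on $\beta$ and $\Psi$. We take this
  constant as $C_0$, which proves (F3). In particular
  $|a_k|\geq\frac34|a_{k-1}|>0$. Since $s_{k-1}=2s_k$, we get
  $$|D^2F_k|\leq(2C_0+C_0)\tau|a_{k-1}|/s_k\leq4C_0\tau|a_k|/s_k,$$
  which is (F1).

  It remains to prove (F2) at a vertex $v$ of the zone. If
  $|\zeta|\leq1$ at $v$, this follows from (\ref{eq:inner}). Otherwise
  $|\arg\zeta|\geq\pi/3$ by Lemma~\ref{lem:sector}, so
  Lemma~\ref{lem:correction} applies. Let
  $$\varphi=1+(\lambda-1)\beta(\zeta),\qquad a=\varphi\,a_{k-1}(v),\qquad
  b=\varphi\,b_{k-1}(v),\qquad\mu=\tau\alpha\psi(\zeta).$$
  We have $\varphi\in[1/2,2]$, $|b|\leq\eta|a|$, $|a|\geq\alpha/4$ and
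  $0\leq\mu\leq C\tau\alpha$. When we differentiate (\ref{eq:V}), the
  terms containing a derivative of $\beta$ have size at most
  $C\theta\alpha$. They vanish unless $3/2\leq|\zeta|\leq2$, in which
  case $\mu\geq\tau\alpha/C$. As $M$ is large, they are at most $\mu/10$
  in all cases. Hence
  \begin{equation}
  \label{eq:step}
  |b_k(v)|\leq|b-\mu\sigma|+\mu/10,\qquad|a_k(v)|\geq|a|-C\mu.
  \end{equation}

  \noindent\emph{$\bullet$ Case 1: $|b|\leq\eta|a|/2$.}
  We have $\mu\leq C\eta|a|/M$. As $M$ is large, (\ref{eq:step}) gives
  $|b_k(v)|\leq\frac34\eta|a|\leq\eta|a_k(v)|$.

  \noindent\emph{$\bullet$ Case 2: $|b|>\eta|a|/2$.}
  Then $|b|\geq M\tau\alpha/8$, while
  $|b_{k-1}(v)-b_{k-1}(x)|\leq C\tau\alpha$ by (\ref{eq:slow}). As $M$
  is large, the angle between $b$ and $\sigma$ is at most $\pi/6$, and
  $\mu\leq|b|/10$. So
  $|b-\mu\sigma|^2\leq|b|^2-\sqrt3\,\mu|b|+\mu^2\leq(|b|-\mu/2)^2$. As
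  $\eta$ is small, (\ref{eq:step}) gives
  $$|b_k(v)|\leq\eta|a|-\tfrac25\mu\leq\eta(|a|-C\mu)\leq\eta|a_k(v)|.$$
  This proves (F2).
\end{proof}

By (F3), we have $g_k\leq\frac23g_{k-1}$ at every point. As $g_0\leq2$,
each $m(x)$ is at most $\theta$, so $F_0(\Lambda)\subseteq m(x)\mz^2$.
We can therefore use the same $t$ for all the translates of $x$, and we
do so. Then $F_k(z+\xi)=F_k(z)+F_0(\xi)$ for every $\xi\in\Lambda$. Let
$F=F_K$.

\begin{lemma}
\label{lem:final}
Let $v$ be a vertex and $k$ a level.
\begin{description}
\item[(i)] If $|z-v|\leq1000s_k$, then
  $|F(z)-F(v)-a_k(v)(z-v)|\leq C\eta\,g_k(v)$.
\item[(ii)] If $v\in A_k$, then $F(v)\in m\mz^2$ for every power of two
  $m\leq\theta g_k(v)$.
\item[(iii)] If $v\in A_k$, then $g_k(v)=2^{-h_v(k)}g_{k(v)}(v)$.
\item[(iv)] If $v$ is allowed at level $k$, then
  $|\arg(a_{k'}(v)/a_k(v))|\leq CL\tau$ for every level $k'\geq k$.
\end{description}
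\end{lemma}

\begin{proof}
  (i) The estimate holds for $F_k$ in place of $F$, by (\ref{eq:slow})
  and (F2). By (F3) and the geometric decay of the $g_i$, we have
  $|F-F_k|\leq C\tau g_k$ at every point. Finally $g_k(z)\leq2g_k(v)$.

  (ii) The vertex $v$ belongs to $A_i$ for all $i\geq k(v)$. By
  (\ref{eq:inner}), its image does not change after level $k(v)$, so
  $F(v)\in m(v)\mz^2$. Moreover $m(v)$ is the largest power of two that
  is at most $\theta g_{k(v)}(v)$, and $g_{k(v)}(v)\geq g_k(v)$.

  (iii) By (\ref{eq:inner}), for $i>k(v)$ we have
  $g_i(v)/g_{i-1}(v)=\lambda/2=2^{h_v(i-1)-h_v(i)}$.

  (iv) Call a level $i$, with $k\leq i<K$, a \emph{jump} if
  $\pi_i(v)\neq\pi_{i+1}(v)$. By Lemma~\ref{lem:depth}, there are fewer
  than $L$ jumps. Let $i>k$ be a level such that none of $i,\dots,i+6$
  is a jump. By (\ref{eq:rep}), we have $|v-\pi_i(v)|<100s_{i+7}<s_i$.
  So (\ref{eq:inner}) applies at $v$ in the zone of $\pi_i(v)$, and
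  $a_i(v)/a_{i-1}(v)$ is a positive real number. There are at most $7L$
  other levels $i>k$, and by (F3) each of them changes the argument by
  at most $C\tau$.
\end{proof}

\section{Straight-line representation with few slopes}
\label{sec:straight}

We place each vertex $v$ at $F(v)$ and draw the edges as segments. This
mapping is periodic under the lattice $F_0(\Lambda)$.

\begin{lemma}
\label{lem:planar}
This mapping is a straight-line representation of $G^\infty$.
\end{lemma}

\begin{proof}
  Let $uvw$ be a face with $r_u\geq r_v\geq r_w$. By (P2), the length of
  $uv$ is between $100s_{j(u)}$ and $400s_{j(u)}$, and the length of
  $vw$ is between $100s_{j(v)}$ and $400s_{j(v)}$. By
  Lemma~\ref{lem:final}.(i),
  $$F(u)-F(v)=a_{j(u)}(v)\,(u-v)(1+\varepsilon),\qquad
  F(w)-F(v)=a_{j(v)}(v)\,(w-v)(1+\varepsilon'),$$
  for complex numbers $\varepsilon,\varepsilon'$ of modulus at most
  $C\eta$. The vertex $v$ is allowed at level $j(u)\leq j(v)$. So, by
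  Lemma~\ref{lem:final}.(iv), the oriented angle of the face at $v$
  changes by at most $C(\eta+L\tau)$. This is less than $1/6$, as $c$ is
  small. By (P3), the face remains a nondegenerate triangle with the
  same orientation.

  A periodic mapping of the universal cover of a toroidal triangulation
  in which every face is a counterclockwise triangle is a straight-line
  representation~\cite[Section~12]{GL14}. This proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:count}
There is a set $W$ of $L^{\mathcal O(L)}$ vectors, depending only on
$\Delta$, such that for every edge $uw$ with $r_w\leq r_u$, the vector
$F(u)-F(w)$ is a power of two times an element of $W$.
\end{lemma}

\begin{proof}
  The vertex $w$ is allowed at level $j(u)$. Let
  $w=x_0,x_1,\dots,x_p=\pi_{j(u)}(w)$ be its path in the forest, and let
  $x_{p+1}=u$. We have $p<L$ by Lemma~\ref{lem:depth}. Let $k_i=k(x_i)$
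  for $i<p$, and $k_p=j(u)$. Then
  $$j(u)=k_p<\dots<k_0\leq j(w)\leq j(u)+N.$$
  For $0\leq i\leq p$, both $x_i$ and $x_{i+1}$ are in $A_{k_i}$, and
  $|x_{i+1}-x_i|\leq500s_{k_i}$. For $i<p$ this follows from the
  construction of the forest. For $i=p$ it follows from (A2), (P2) and
  (\ref{eq:rep}).

  Let $2^{\nu_i}$ be the largest power of two that is at most
  $\theta g_{k_i}(x_i)/2$. By (\ref{eq:slow}), the numbers
  $g_{k_i}(x_i)$ and $g_{k_i}(x_{i+1})$ are within a factor $2$ of each
  other. So by Lemma~\ref{lem:final}.(ii), we have
  $F(x_{i+1})-F(x_i)=2^{\nu_i}q_i$ with $q_i\in\mz^2$. By
  Lemma~\ref{lem:final}.(i), $|q_i|\leq C/\theta$. Summing over $i$, we
  get
  $$F(u)-F(w)=2^{\nu_0}\sum_{i=0}^p2^{\nu_i-\nu_0}q_i.$$
  By (\ref{eq:sizes}), there are $L^{\mathcal O(L)}$ choices for $p$ and
  the vectors $q_i$. It remains to count the choices for the differences
  $\nu_{i+1}-\nu_i$, with $0\leq i<p$.

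  By Lemma~\ref{lem:final}.(iii), applied to $x_{i+1}$ at the levels
  $k_i$ and $k_{i+1}$, the integer $\nu_{i+1}-\nu_i$ is within $2$ of
  $$\delta_i=h_{x_{i+1}}(k_i)-h_{x_{i+1}}(k_{i+1}).$$
  Call the index $i$ \emph{exceptional} if $i=p-1$ or
  $R(x_i)\neq R(x_{i+1})$. By Lemma~\ref{lem:depth}, at most $48$
  indices are exceptional. For them we only use $0\leq\delta_i\leq2N$,
  which leaves at most $2N+5$ values for $\nu_{i+1}-\nu_i$.

  If $i$ is not exceptional, then $k_{i+1}=k(x_{i+1})$, so
  $\delta_i=h_{x_{i+1}}(k(x_i))$. By Lemma~\ref{lem:scales},
  $$\delta_i\in S_{d_i},\qquad\text{where }
  d_i=1+\lfloor\log(n(x_{i+1})/n(x_i))\rfloor.$$
  This leaves at most $5(2|\Gamma|+1)^{d_i}$ values. The logarithms
  telescope on each of the at most $48$ parts of the path where $R$ is
  constant. By Lemma~\ref{lem:depth}, the sum of the $d_i$ is therefore
  at most $L+48\log(48(\Delta+1))\leq2L$.

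  There are $2^{\mathcal O(L)}$ choices for the set of exceptional
  indices and the integers $d_i$. Once they are fixed, the number of
  choices for the differences is at most
  $$(2N+5)^{48}\;5^L\,(2|\Gamma|+1)^{2L}=L^{\mathcal O(L)},$$
  by (\ref{eq:N}) and (\ref{eq:sizes}). All the ranges involved depend
  only on $\Delta$.
\end{proof}

We can now prove Theorem~\ref{th:torus}. By
Lemma~\ref{lem:triangulate}, a toroidal graph of maximum degree at most
$\Delta$ lies in a toroidal triangulation of maximum degree at most
$5\Delta+C$. Lemma~\ref{lem:planar} gives a straight-line flat torus
representation of this triangulation, from which we delete the added
vertices and edges. Let $\Sigma_\Delta$ be the set of slopes of the
nonzero vectors of the set $W$ given by Lemma~\ref{lem:count} for the
degree $5\Delta+C$. It contains the slope of every edge. As
$L=\mathcal O(\log\Delta)$, its size is at most
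$L^{\mathcal O(L)}=\Delta^{\mathcal O(\log\log\Delta)}$.

\section{Conclusion}

In our representations the slope of an edge is described by
$\mathcal O(\log\Delta\log\log\Delta)$ bits, whatever the number of
vertices. A vertex of degree $\Delta$ already forces
$\lceil\Delta/2\rceil$ slopes, so this number of bits is optimal up to
the factor $\log\log\Delta$. This factor enters the proof twice: in the
precision $\theta$ of the grids, and in the number of orders of
magnitude that a gap between two levels can have. We leave the following
questions:
\begin{itemize}
\item Is a number of slopes polynomial in $\Delta$ enough, in the plane
  or on the torus?
\item Our deformation does not remove the exponentially small angles of
  the disk pattern. Is there always a straight-line representation whose
  angles are all at least $\Delta^{-\mathcal O(1)}$? The general bound
  of~\cite{MP94} is exponential.
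\item Slopes are also defined on translation surfaces of higher genus.
  Which maps have a straight-line representation on such a surface, and
  with how many slopes? The generalized Schnyder woods of~\cite{GKL19}
  may be a useful tool for this problem.
\end{itemize}

\begin{thebibliography}{00}

\bibitem{CDF18} L.~Castelli Aleardi, O.~Devillers, E.~Fusy, Canonical
  ordering for graphs on the cylinder, with applications to periodic
  straight-line drawings on the flat cylinder and torus, \emph{Journal
  of Computational Geometry} 9 (2018), arXiv:1206.1919.

\bibitem{CDD24} S.~Chaplick, G.~Da Lozzo, E.~Di Giacomo, G.~Liotta,
  F.~Montecchiani, Planar drawings with few slopes of Halin graphs and
  nested pseudotrees, \emph{Algorithmica} 86 (2024).

\bibitem{CL03} B.~Chow, F.~Luo, Combinatorial Ricci flows on surfaces,
  \emph{Journal of Differential Geometry} 63 (2003) 97-129.

\bibitem{DESW07} V.~Dujmovi\'c, D.~Eppstein, M.~Suderman, D.R.~Wood,
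  Drawings of planar graphs with few slopes and segments,
  \emph{Computational Geometry} 38 (2007) 194-212.

\bibitem{GKL19} D.~Gon\c{c}alves, K.~Knauer, B.~L\'ev\^eque, On the
  structure of Schnyder woods on orientable surfaces, \emph{Journal of
  Computational Geometry} 10 (2019), arXiv:1501.05475.

\bibitem{GL14} D.~Gon\c{c}alves, B.~L\'ev\^eque, Toroidal maps: Schnyder
  woods, orthogonal surfaces and straight-line representations,
  \emph{Discrete and Computational Geometry} 51 (2014) 67-131. Section
  numbers refer to arXiv:1202.0911.

\bibitem{He99} Z.-X.~He, Rigidity of infinite disk patterns,
  \emph{Annals of Mathematics} 149 (1999) 1-33.

\bibitem{JJK13} V.~Jel\'inek, E.~Jel\'inkov\'a, J.~Kratochv\'il,
  B.~Lidick\'y, M.~Tesa\v{r}, T.~Vysko\v{c}il, The planar slope number
  of planar partial 3-trees of bounded degree, \emph{Graphs and
  Combinatorics} 29 (2013) 981-1005.

\bibitem{KPP13} B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi, Drawing planar
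  graphs of bounded degree with few slopes, \emph{SIAM Journal on
  Discrete Mathematics} 27 (2013) 1171-1183.

\bibitem{KMW14} K.~Knauer, P.~Micek, B.~Walczak, Outerplanar graph
  drawings with few slopes, \emph{Computational Geometry} 47 (2014)
  614-624.

\bibitem{MP94} S.~Malitz, A.~Papakostas, On the angular resolution of
  planar graphs, \emph{SIAM Journal on Discrete Mathematics} 7 (1994)
  172-183.

\bibitem{Meh75} K.~Mehlhorn, Nearly optimal binary search trees,
  \emph{Acta Informatica} 5 (1975) 287-295.

\bibitem{RS87} B.~Rodin, D.~Sullivan, The convergence of circle packings
  to the Riemann mapping, \emph{Journal of Differential Geometry} 26
  (1987) 349-360.

\bibitem{ST83} D.D.~Sleator, R.E.~Tarjan, A data structure for dynamic
  trees, \emph{Journal of Computer and System Sciences} 26 (1983)
  362-391.

\bibitem{Thu} W.P.~Thurston, \emph{The Geometry and Topology of
  Three-Manifolds}, Section~13.7, lecture notes, Princeton University,
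  1980.

\end{thebibliography}
\end{document}
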